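# Sharp large deviations for the ground state of mean-field Bose gases via the turnpike property

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study bounded one-particle observables in the ground state of $N$ bosons with a bounded mean-field interaction, assuming that the Hartree minimizer is unique and nondegenerate. We show that the moment generating function has no zeros in a complex neighbourhood of the origin independent of $N$, and that its logarithm equals $N$ times an analytic function, up to a bounded error. It follows that the large deviation rate function, for which only second-order bounds were known, exists and is analytic near the mean, and that tail probabilities obey Cramér's asymptotics. We also obtain the optimal Berry–Esseen rate and, under Cramér's condition, the strong Edgeworth expansion asked for by Boßmann and Petrat. The proof rests on an exponential turnpike property of the complex Hartree system in imaginary time. We derive it from a Lyapunov function that Cirant and De Bernardi introduced for quadratic mean field games.

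**Contents**

1. Introduction
2. Turnpike estimates for the Hartree system
3. $N$-body a priori estimates
4. Matching argument and limit theorems
5. Appendix

## 1. Introduction

The subject of this paper is the statistics of one-particle observables in the ground state of the mean-field Hamiltonian
$$
H_N=\sum_{j=1}^N h_j+\frac1{N'}\sum_{1\le i<j\le N}W_{ij},\qquad N\ge2, \tag{1.1}
$$
acting on the symmetric tensor power $\mathfrak h_N=\otimes_s^N\mathfrak h$. Here $\mathfrak h$ is a separable complex Hilbert space, and $h$ is self-adjoint, bounded below, with compact resolvent. The interaction $W$ is bounded and self-adjoint on $\mathfrak h\otimes\mathfrak h$ and commutes with the exchange of the factors. Both usual normalizations $N'=N-1$ and $N'=N$ are allowed. The model case is $h=-\Delta+V$, on $\mathbb T^d$ or on $\mathbb R^d$ with a confining $V$, and $W=w(x-y)$ with $w$ even and bounded.

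Let $E_N$ be the lowest eigenvalue of $H_N$ and $\Psi_N$ any normalized ground state. For large $N$ the particles condense on a minimizer $\varphi$ of the Hartree functional
$$
\mathcal E(u)=\langle u,hu\rangle+\tfrac12\langle u^{\otimes2},Wu^{\otimes2}\rangle,\qquad \|u\|=1 .
$$
Let $O$ be a bounded self-adjoint operator on $\mathfrak h$, normalized so that $\langle\varphi,O\varphi\rangle=0$. The spectral theorem in the state $\Psi_N$ turns $S_N=\sum_jO_j$ into a random variable, whose law we denote by $\mathbb P$. The summands are correlated, and $S_N/N\to0$ in probability. We address the following question: *does the limit*
$$
\lim_{N\to\infty}\frac1N\log\mathbb P(S_N>Nx) \tag{1.2}
$$
*exist for fixed small $x>0$, and how accurately can the law of $S_N$ be described?*

The low-energy properties of (1.1) are given by Bogoliubov theory [Se, GS, LNSS]. Central limit theorems were proved first for the dynamics [BKS] and then for ground states [RSc]. Large deviation estimates followed the same order: see [KRS, RSe] for the dynamics, and the work of Rademacher [R] for the ground state.

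The latter is the closest result to ours. It treats $\mathbb T^3$ with $0\le\widehat w\in\ell^1$, under a smallness condition on the interaction, for observables such that $(1-\Delta)O(1-\Delta)^{-1}$ is bounded. It gives upper and lower bounds of the form $-x^2/(2v)+O(x^{5/2})$ for small $x$, and leaves the existence of (1.2) open. The obstruction is that a deviation of size $x$ displaces the condensate itself, so an expansion around $\varphi$ loses terms of order $Nx^3$ in the exponent. Exponential bounds on the number of particles outside $\varphi$ are available [MP, NR], but they do not identify these terms.

On the scale $\sqrt N$, Boßmann and Petrat [BP] proved an Edgeworth expansion against smooth test functions. They deduced a Berry–Esseen rate $N^{-\gamma}$ for every $\gamma<1/6$, and asked whether the expansion holds in the strong sense, that is, for probabilities of intervals.

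We approach both problems with an idea from a different field. Cirant and De Bernardi [CD] showed that in mean field games with quadratic Hamiltonian, a second-order positivity condition on a *stationary* solution yields exponential estimates for the *forward-backward* system, with no monotonicity. We apply their argument to complex solutions of the Hartree equation in imaginary time, and use these solutions to follow the displaced condensate exactly.

Our only assumption is the following. By Lemma 1.4, it says that the Hartree minimizer is unique up to a phase and nondegenerate.

**(H)** There are a unit vector $\varphi$ and $\eta_0>0$ such that, for every unit vector $u$ in the form domain of $h$,
$$
\mathcal E(u)\ge\mathcal E(\varphi)+\eta_0\big(1-|\langle\varphi,u\rangle|^2\big).
$$

The first result concerns the polynomial
$$
Z_N(A)=\langle\Psi_N,A^{\otimes N}\Psi_N\rangle,\qquad A\in\mathcal L(\mathfrak h).
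$$
It contains all moment generating functions, since $\mathbb E\,e^{zS_N}=Z_N(e^{zO})$.

**Theorem 1.1.** *Assume (H). There exist $r,C>0$ and a holomorphic function $\Lambda$ on the ball $\{A\in\mathcal L(\mathfrak h):\|A-1\|<r\}$, depending only on $h$ and $W$, with the following property. For every $N\ge2$, $Z_N$ has no zeros in this ball, and its logarithm vanishing at $A=1$ satisfies*
$$
|\log Z_N(A)-N\Lambda(A)|\le C\|A-1\| . \tag{1.3}
$$

The function $\Lambda$ is computed from a one-particle problem, see (4.2). The next result answers our question. We write $\mathfrak n_v$ for the centered Gaussian density of variance $v$, and set
$$
\Lambda_O(z)=\Lambda(e^{zO}),\qquad \mathsf M(y)=\int_0^\infty e^{-yt}\mathfrak n_1(t)\,dt .
$$

**Theorem 1.2.** *Assume (H). Let $O$ be bounded and self-adjoint, with $\langle\varphi,O\varphi\rangle=0$ and $O\varphi\ne0$. Then $\Lambda_O'(0)=0$ and $v:=\Lambda_O''(0)>0$. For small $x$, let $\lambda_x$ be the solution near $0$ of $\Lambda_O'(\lambda)=x$, and let $I(x)=x\lambda_x-\Lambda_O(\lambda_x)$. There is $x_0>0$ such that, uniformly in $0\le x\le x_0$ and $N\ge2$,*
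$$
\mathbb P(S_N>Nx)=e^{-NI(x)}\,\mathsf M\Big(\lambda_x\sqrt{N\Lambda_O''(\lambda_x)}\Big)\Big(1+O\big(x+N^{-1/2}\big)\Big). \tag{1.4}
$$
*In particular, the limit (1.2) exists on $[0,x_0]$ and equals $-I(x)$, where $I$ is real analytic and strictly convex. Moreover,*
$$
\sup_{y\in\mathbb R}\Big|\mathbb P(S_N\le y\sqrt N)-\int_{-\infty}^y\mathfrak n_v\Big|\le CN^{-1/2}. \tag{1.5}
$$

Formula (1.4) has the same precision as Cramér's theorem for independent variables. Lower tails are obtained by replacing $O$ with $-O$.

For the last result, let $\mathcal B_N=(S_N-\mathbb ES_N)/\sqrt N$, let $\mathrm{He}_j$ be the monic Hermite polynomials for the weight $\mathfrak n_1$, and set
$$
\mathfrak q_{N,p}(y)=\sum_{j=0}^{3p+2}\frac1{j!}\,\mathbb E\big[\mathrm{He}_j(\mathcal B_N/\sqrt v)\big]\,\mathrm{He}_j(y/\sqrt v).
$$

**Theorem 1.3.** *In the setting of Theorem 1.2, assume Cramér's condition $\limsup_{|t|\to\infty}|\langle\varphi,e^{itO}\varphi\rangle|<1$. Then, for every integer $p\ge0$,*
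$$
\sup_{y\in\mathbb R}\Big|\mathbb P(\mathcal B_N\le y)-\int_{-\infty}^y\mathfrak q_{N,p}\,\mathfrak n_v\Big|\le C_pN^{-(p+1)/2}. \tag{1.6}
$$
*In the setting of [BP] with a bounded interaction, $\mathfrak q_{N,p}$ can be replaced by $\sum_{j\le p}N^{-j/2}\mathfrak p_j$, where $\mathfrak p_j$ are the $N$-independent polynomials found there.*

Cramér's condition cannot simply be dropped, see Remark 1.7.

The remainder of the introduction explains the method and comments on (H). Section 2 constructs the decaying solutions of the Hartree system. Section 3 turns them into estimates on $\Psi_N$ that are uniform in $N$. The three theorems are proved in Section 4, and the Appendix contains a lower bound on $H_N$.

### 1.1 Outline of the method

This subsection is only motivation. Consider the model case. Since $\Psi_N$ is produced by $e^{-tH_N}$ as $t\to\infty$, one can view $Z_N(A)$ as an amplitude on the whole imaginary time axis, with $A$ inserted at time zero. For large $N$ it should be governed by a solution of
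$$
\begin{cases}
\ \ \,\partial_tu=\Delta u-\big(V+w*(\overline{\tilde u}u)-c(t)\big)u,\\
-\partial_t\overline{\tilde u}=\Delta\overline{\tilde u}-\big(V+w*(\overline{\tilde u}u)-c(t)\big)\overline{\tilde u},
\end{cases} \tag{1.7}
$$
which jumps at $t=0$ and tends to $(\varphi,\varphi)$ as $|t|\to\infty$.

If $u,\tilde u>0$, then $m=u\tilde u$ and $U=-2\log\tilde u$ solve a mean field game with quadratic Hamiltonian and coupling $2(V+w*m-c)$; see [G, USG] for this change of variables. For a general $A$, however, the solutions are complex. Neither the maximum principle nor a probabilistic representation is then available.

The argument of [CD] survives this. Its Lyapunov function is
$$
\int (m-\bar m)(U-\bar U)+\frac{(m-\bar m)^2}{\bar m},\qquad \bar m=\varphi^2,\quad \bar U=-2\log\varphi .
$$
Write $u=\varphi+a$ and $\tilde u=\varphi+b$. To first order $m-\bar m=\varphi(a+b)$ and $U-\bar U=-2b/\varphi$, so this function becomes $\|a\|^2-\|b\|^2$, which makes sense for complex $a,b$. Along the linearized flow,
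$$
\frac d{dt}\big(\|b\|^2-\|a\|^2\big)=q(a+b)+q\big(i(a-b)\big),
$$
where $q$ is the Hessian of $\mathcal E$. For real $a,b$, the two terms are the "stationary" and "dynamic" parts of [CD]. The identity gives exponential decay in time. It also gives $\|a(0)\|<\|b(0)\|$, which is what makes the jump condition solvable.

To pass to $N$ particles, we attach to each decaying solution a path $g(t)$ of invertible, non-unitary operators on $\mathfrak h$. Conjugating $H_N$ by $g(t)^{\otimes N}$ produces an error whose parts of order $N$ and $\sqrt N$ vanish, precisely because of (1.7). The rest is bounded by the number of excited particles, times a factor that is *integrable in time* by the turnpike estimate. An energy estimate in the style of Agmon then closes uniformly in $N$.

Products of triangular similarity transformations like our $g$ are familiar from the extended coupled cluster method [Ar]. The passage from a zero-free disc to limit theorems is classical, see [Pe, FMN].

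### 1.2 On the assumption (H)

We first put the problem in a normal form. Inner products are antilinear in the first argument. Adding a constant, we assume $h\ge1$. Let $\varphi$ be a minimizer of $\mathcal E$, which exists by compactness, and set
$$
e=\mathcal E(\varphi),\quad P=|\varphi\rangle\langle\varphi|,\quad Q=1-P,\quad \Pi_0=P\otimes P,\quad\Pi_2=Q\otimes Q .
$$
For an operator $B$ on $\mathfrak h$, write $B^{(2)}=B\otimes1+1\otimes B$.

A *two-body operator* is a bounded operator $Y$ on $\mathfrak h\otimes\mathfrak h$ commuting with the exchange. We define $\xi(Y)\in\mathfrak h$ by
$$
\langle f,\xi(Y)\rangle=\langle f\otimes\varphi,Y\varphi^{\otimes2}\rangle,
$$
and call $Y$ *centered* if $\xi(Y)=\xi(Y^*)=0$. Since $Y\varphi^{\otimes 2}$ and $Y^*\varphi^{\otimes 2}$ are symmetric, this is equivalent to
$$
Y=(1-\Pi_0)Y(1-\Pi_0)+\Pi_2Y\Pi_0+\Pi_0Y\Pi_2 . \tag{1.8}
$$

The Euler–Lagrange equation $h\varphi+\xi(W)\in\mathbb C\varphi$ shows that $\varphi\in D(h)$. Hence $k:=QhQ$ differs from $h$ by a bounded operator. It is self-adjoint with compact resolvent, $k\varphi=0$, and $k\ge Q$. With $X:=W+(h-k-e)^{(2)}$ we have
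$$
\mathcal E(u)-e=\langle u,ku\rangle+\tfrac12\langle u^{\otimes2},Xu^{\otimes2}\rangle,\qquad\|u\|=1. \tag{1.9}
$$
The right-hand side and its first variation vanish at $\varphi$, so the self-adjoint operator $X$ is centered.

Let $\mathfrak h_\perp=Q\mathfrak h$, and let $\mathcal V=\mathfrak h_\perp\cap D(k^{1/2})$ with norm $\|a\|_{\mathcal V}=\|k^{1/2}a\|\ge\|a\|$. Define bounded maps $K_1,K_2$ on $\mathfrak h_\perp$ by
$$
\langle f,K_1a\rangle=\langle f\otimes\varphi,X(a\otimes\varphi+\varphi\otimes a)\rangle,\qquad
\langle f,K_2a\rangle=\langle f\otimes a,X\varphi^{\otimes2}\rangle .
$$
Then $K_1$ is self-adjoint, while $K_2$ is antilinear and $\langle f,K_2a\rangle=\langle a,K_2f\rangle$. Set
$$
q(a)=\|a\|_{\mathcal V}^2+\langle a,K_1a\rangle+\operatorname{Re}\langle a,K_2a\rangle .
$$
For $u=(\varphi+a)/\sqrt{1+\|a\|^2}$ with $a\in\mathcal V$ and $\|a\|\le1$, expanding (1.9) gives
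$$
(1+\|a\|^2)(\mathcal E(u)-e)=q(a)+O(\|a\|^3). \tag{1.10}
$$

**Lemma 1.4.** *The following are equivalent:*

*(a) assumption (H);*

*(b) for some $\eta\in(0,1]$, $\mathcal E(u)-e\ge\eta\langle u,ku\rangle$ for all unit vectors $u$ in the form domain;*

*(c) $\varphi$ is the only minimizer up to a phase, and $q(a)\ge\eta'\|a\|^2$ on $\mathcal V$ for some $\eta'>0$.*

*If (b) holds, then $q(a)\ge\eta\|a\|_{\mathcal V}^2$ on $\mathcal V$.*

*Proof.* By (1.8), $|\langle u^{\otimes2},Xu^{\otimes2}\rangle|\le4\|X\|\|Qu\|^2$. Hence $\mathcal E(u)-e\ge\langle u,ku\rangle-2\|X\|\|Qu\|^2$. A convex combination of this inequality with (H) gives (b), with $\eta=\eta_0/(\eta_0+2\|X\|)$.

If (b) holds, replace $a$ by $sa$ in (1.10) and let $s\to0$. This gives $q\ge\eta\|\cdot\|_{\mathcal V}^2$. Uniqueness follows from $k\ge Q$, so (c) holds.

If (c) holds, (1.10) gives the inequality in (H) when $\|Qu\|$ is small. On the remaining unit vectors, $\mathcal E-e$ has a positive infimum, because minimizing sequences are precompact. ∎

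**Example 1.5.** In the model case, let $\widehat w\ge0$, with no smallness. One can take $\varphi>0$. With $\rho=|u|^2-\varphi^2$ and $\mu$ the Lagrange multiplier,
$$
\mathcal E(u)-e=\langle u,(h+w*\varphi^2-\mu)u\rangle+\tfrac12\iint w(x-y)\rho(x)\rho(y)\,dx\,dy .
$$
The last term is nonnegative, and $\varphi$ is the simple ground state of $h+w*\varphi^2$. So (H) holds, and the settings of [R] and of [BP] with bounded interaction are covered.

Attractive interactions are also allowed. On the unit torus with $V=0$, let $w=w_1+w_2$ with $\widehat w_1\ge0$ and $\|w_2\|_\infty<2\pi^2$. Take $\varphi=1$. Since $\|\rho\|_{L^1}\le2\|Qu\|$, the same formula gives (H) with $\eta_0=4\pi^2-2\|w_2\|_\infty$.

In the model case, the positivity of $q$ on real functions is condition (S) of [CD], in its nonlocal form and without discount.

### 1.3 Further remarks and open problems

**Remark 1.6 (Uniqueness is needed).** Take $\mathfrak h=\mathbb C^2$, $h=0$ and $W=-\sigma_z\otimes\sigma_z$. The normalized sum of the two fully polarized states is a ground state. For it, $Z_N(e^{z\sigma_z})=\cosh(Nz)$, whose zeros accumulate at $0$.

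**Remark 1.7 (Lattice observables).** Suppose $O$ is a projection minus a constant, as when one counts the particles in a region. Then $S_N$ lives on a translate of $\mathbb Z$ and has variance $O(N)$. By Chebyshev's inequality it has an atom of mass at least $cN^{-1/2}$. Hence (1.5) is optimal, and (1.6) fails for $p\ge1$.

**Remark 1.8 (Limits of the result).** Like those of [R], our estimates cover an $N$-independent interval of deviations around the mean. We do not prove that (1.2) exists for every $x$. We also do not treat unbounded interactions, such as the Coulomb potential allowed in [BP].

From now on (H) is in force, $\eta$ is as in Lemma 1.4, and $\sigma=\eta/2$. Constants $c,C>0$ never depend on $N$ or on the choice of $\Psi_N$.

## 2. Turnpike estimates for the Hartree system

For $a,b\in\mathfrak h_\perp$, let $\alpha=|a\rangle\langle\varphi|$ and $\beta=|\varphi\rangle\langle b|$. Since $\alpha^2=\beta^2=0$, the operator
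$$
\gamma=\gamma(a,b)=(1-\alpha)(1+\beta)\quad\text{has inverse}\quad\gamma^{-1}=(1-\beta)(1+\alpha).
$$
For an invertible $g$ and a two-body operator $Y$, write $Y^g=g^{\otimes2}Y(g^{-1})^{\otimes2}$. Define
$$
F_2=Q\,\xi\big((X^\gamma)^*\big),\qquad F_1=-Q\,\xi(X^\gamma)-\langle F_2,a\rangle a,\qquad F_0=\tfrac12\langle\varphi,\xi(X^\gamma)\rangle-\langle F_2,a\rangle .
$$
These are continuous polynomials in $(a,b)$ on the real Hilbert space $\mathfrak h_\perp^2$, and they vanish at the origin. We study the system
$$
\dot a+ka=F_1(a,b),\qquad\dot b-kb=F_2(a,b)\quad\text{on }(-\infty,0),\qquad b(0)=b_0 . \tag{2.1}
$$
It is (1.7) in suitable coordinates, although we shall not use this fact.

For $f\in\mathfrak h_\perp$ we have
$$
\gamma^*\varphi=\varphi+b,\qquad\gamma^{-1}\varphi=(1-\langle b,a\rangle)\varphi+a,
$$
$$
\gamma^*f=f-\langle a,f\rangle(\varphi+b),\qquad\gamma^{-1}f=f-\langle b,f\rangle\varphi .
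$$
Insert these into $\langle f,\xi(X^\gamma)\rangle=\langle\gamma^*f\otimes\gamma^*\varphi,X(\gamma^{-1}\varphi)^{\otimes2}\rangle$, and into the same formula for $(X^\gamma)^*$, where $\gamma^*$ and $\gamma^{-1}$ are exchanged. Since $X$ is centered, up to terms of degree at least two,
$$
F_1=-(K_1a+K_2b)+\dots,\qquad F_2=K_1b+K_2a+\dots \tag{2.2}
$$

We work in the real Banach spaces
$$
\mathcal W=\{y:e^{-\sigma t}y\in L^2(\mathbb R_-;\mathcal V)\cap H^1(\mathbb R_-;\mathcal V')\},\qquad
\mathcal Y=\{f:e^{-\sigma t}f\in L^2(\mathbb R_-;\mathcal V')\},
$$
with their natural norms. Every $y\in\mathcal W$ is continuous on $(-\infty,0]$ with values in $\mathfrak h_\perp$. It satisfies $e^{-\sigma t}\|y(t)\|\le C\|y\|_{\mathcal W}$, and the left-hand side tends to $0$ as $t\to-\infty$.

The following proposition is where the idea of [CD] enters.

**Proposition 2.1.** *For $\nu\in[0,1]$ and $(f_1,f_2,b_0)\in\mathcal Y^2\times\mathfrak h_\perp$, the problem*
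$$
\dot a+ka+\nu(K_1a+K_2b)=f_1,\qquad\dot b-kb-\nu(K_1b+K_2a)=f_2,\qquad b(0)=b_0
$$
*has a unique solution in $\mathcal W^2$, which depends boundedly on the data. For $\nu=1$ and $f_1=f_2=0$, the real-linear map $\Sigma:b_0\mapsto a(0)$ has norm $\|\Sigma\|<1$ on $\mathfrak h_\perp$.*

*Proof.* Let $q_\nu=\nu q+(1-\nu)\|\cdot\|_{\mathcal V}^2$, so that $q_\nu\ge\eta\|\cdot\|_{\mathcal V}^2$. The symmetry and antilinearity of $K_2$ give
$$
q_\nu(a+b)+q_\nu(i(a-b))=2\langle a,(k+\nu K_1)a\rangle+2\langle b,(k+\nu K_1)b\rangle+4\nu\operatorname{Re}\langle a,K_2b\rangle .
$$
Therefore any solution in $\mathcal W^2$ satisfies
$$
\frac d{dt}\big(\|b\|^2-\|a\|^2\big)=q_\nu(a+b)+q_\nu(i(a-b))+2\operatorname{Re}\big(\langle b,f_2\rangle-\langle a,f_1\rangle\big).
$$
The first two terms on the right add up to at least $2\eta(\|a\|_{\mathcal V}^2+\|b\|_{\mathcal V}^2)$.

Let $\Phi(t)=e^{-2\sigma t}(\|b\|^2-\|a\|^2)$. Using $2\sigma=\eta$ and Young's inequality, we get
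$$
\dot\Phi\ge e^{-2\sigma t}\Big[\frac\eta2\big(\|a\|_{\mathcal V}^2+\|b\|_{\mathcal V}^2\big)-\frac2\eta\big(\|f_1\|_{\mathcal V'}^2+\|f_2\|_{\mathcal V'}^2\big)\Big].
$$
Since $\Phi(-\infty)=0$, integration yields
$$
\|a(0)\|^2+\frac\eta2\int_{-\infty}^0e^{-2\sigma t}\big(\|a\|_{\mathcal V}^2+\|b\|_{\mathcal V}^2\big)dt\le\|b_0\|^2+\frac2\eta\big(\|f_1\|_{\mathcal Y}^2+\|f_2\|_{\mathcal Y}^2\big). \tag{2.3}
$$
The equations then control $\dot a$ and $\dot b$. This gives an a priori bound in $\mathcal W^2$, uniform in $\nu$.

For $\nu=0$, the functions $e^{-\sigma t}a$ and $e^{-\sigma t}b$ solve uncoupled parabolic equations, forward and backward respectively. Their operators $k+\sigma$ and $k-\sigma\ge k/2$ are coercive on $\mathcal V$, so these equations are solvable. The method of continuity gives solvability for all $\nu\in[0,1]$.

Finally, let $\nu=1$ and $f_1=f_2=0$. By the equation for $b$, the quantity $\|b_0\|^2\le C\|b\|_{\mathcal W}^2$ is bounded by a constant times the integral in (2.3). Hence $\|a(0)\|^2\le(1-c)\|b_0\|^2$. ∎

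**Proposition 2.2.** *There is a smooth map $b_0\mapsto(a,b)\in\mathcal W^2$, defined near $0\in\mathfrak h_\perp$, such that $(a,b)$ solves (2.1). With $\ell(t)=\int_{-\infty}^tF_0(a,b)\,ds$,*
$$
\|a(t)\|+\|b(t)\|+|\ell(t)|\le C\|b_0\|e^{\sigma t}\qquad\text{for all }t\le0. \tag{2.4}
$$
*The map $b_0\mapsto a(0)$ has differential $\Sigma$ at the origin, and $b_0\mapsto\ell(0)$ is continuous. For $t<0$, the functions $a,b$ take values in $D(k)$ and are $C^1$ in $\mathfrak h$.*

*Proof.* Elements of $\mathcal W$ are bounded in $\mathfrak h$. Hence
$$
(a,b)\mapsto\big(\dot a+ka-F_1(a,b),\ \dot b-kb-F_2(a,b),\ b(0)\big)
$$
is a continuous polynomial map from $\mathcal W^2$ to $\mathcal Y^2\times\mathfrak h_\perp$. By (2.2) and Proposition 2.1, its differential at $0$ is an isomorphism. The inverse function theorem gives the solution, with $\|(a,b)\|_{\mathcal W^2}\le C\|b_0\|$, and identifies the differential of $a(0)$. Since $F_0$ is Lipschitz on bounded sets and $F_0(0,0)=0$, the bound (2.4) and the continuity of $\ell(0)$ follow.

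The functions $a$ and $b$ are mild solutions, forward and backward respectively, for the analytic semigroup generated by $-k$. Their sources are bounded and continuous in $\mathfrak h$, so $a,b$ are locally Hölder continuous on $(-\infty,0)$. The sources are then locally Hölder continuous as well, and the solutions are classical [Pa, Section 4.3]. ∎

To such a solution we attach the operators
$$
g(t)=e^{\ell(t)}\gamma(a(t),b(t)),\qquad B(t)=\big(\dot g+[k,g]\big)g^{-1}.
$$
For $t<0$, $g(t)$ preserves $D(k)$ and $[k,g(t)]$ is bounded. The next lemma is the reason for our choice of $F_0,F_1,F_2$.

**Lemma 2.3.** *For $t<0$, the operator $B^{(2)}-X^g$ is centered, and $\|B(t)\|\le C\|b_0\|e^{\sigma t}$.*

*Proof.* The derivation $\mathcal D=\partial_t+[k,\cdot]$ satisfies $\mathcal D\alpha=|F_1\rangle\langle\varphi|$ and $\mathcal D\beta=|\varphi\rangle\langle F_2|$, by (2.1) and $k\varphi=0$. In particular $(\mathcal D\alpha)\alpha=(\mathcal D\beta)\beta=0$. Hence
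$$
B=F_0-\mathcal D\alpha+(1-\alpha)(\mathcal D\beta)(1+\alpha)
=F_0-|F_1\rangle\langle\varphi|+|\varphi-a\rangle\big(\langle F_2|+\langle F_2,a\rangle\langle\varphi|\big).
$$
The norm bound follows from (2.4). Since $X^g=X^\gamma$, we also read off
$$
QB\varphi=-F_1-\langle F_2,a\rangle a=Q\xi(X^g),\qquad QB^*\varphi=F_2=Q\xi\big((X^g)^*\big),
$$
$$
2\langle\varphi,B\varphi\rangle=2F_0+2\langle F_2,a\rangle=\langle\varphi,\xi(X^g)\rangle .
$$
Now $\xi(B^{(2)})=QB\varphi+2\langle\varphi,B\varphi\rangle\varphi$, and the same formula holds for $B^*$. So $\xi$ takes the same value on $B^{(2)}$ and $X^g$, and also on their adjoints. ∎

## 3. $N$-body a priori estimates

On $\mathfrak h_N$ we use the notation
$$
d\Gamma(B)=\sum_jB_j,\qquad[Y]_N=\frac1{N-1}\sum_{i<j}Y_{ij},\qquad\mathcal N=d\Gamma(Q),\qquad L=H_N-E_N\ge0 .
$$
Thus $[B^{(2)}]_N=d\Gamma(B)$ and $\|[Y]_N\|\le\frac N2\|Y\|$. With $\theta=N'-N+1\in\{0,1\}$,
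$$
H_N-Ne=d\Gamma(k)+[X]_N-\tfrac\theta N[W]_N, \tag{3.1}
$$
and the last term is bounded uniformly in $N$.

**Lemma 3.1.** *If $Y$ is centered, then for all $\psi,\psi'\in\mathfrak h_N$,*
$$
|\langle\psi,[Y]_N\psi'\rangle|\le3\|Y\|\,\|(\mathcal N+1)^{1/2}\psi\|\,\|(\mathcal N+1)^{1/2}\psi'\| .
$$

*Proof.* By symmetry, $\langle\psi,[Y]_N\psi'\rangle=\frac N2\langle\psi,Y_{12}\psi'\rangle$. Let $\Pi_0,\Pi_2$ act on the first two particles. We show that each of the three terms in (1.8) contributes at most one third of the bound.

For the first term, use $1-\Pi_0\le Q_1+Q_2$, which gives $\|(1-\Pi_0)\psi\|^2\le\frac2N\langle\psi,\mathcal N\psi\rangle$.

For the second, let $\psi_n$ be the component of $\psi$ on which $\mathcal N=n$. Then
$$
\|\Pi_2\psi_n\|^2=\frac{n(n-1)}{N(N-1)}\|\psi_n\|^2\le\frac{n^2}{N^2}\|\psi_n\|^2 .
$$
The operator $\Pi_2Y\Pi_0$ raises $\mathcal N$ by exactly two, so it contributes at most $\frac12\|Y\|\sum_n(n+2)\|\psi_{n+2}\|\|\psi_n'\|$. We conclude by $n+2\le2\sqrt{(n+3)(n+1)}$ and the Cauchy–Schwarz inequality. The third term is treated in the same way. ∎

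**Lemma 3.2.** *We have $\mathcal N+1\le C(L+1)$. In particular, $\langle\Psi_N,\mathcal N\Psi_N\rangle\le C$.*

Bounds of this type are well known, see [Se, GS, LNSS]. We give a proof under (H) in the Appendix.

The following is the main estimate of the paper. It says that $g(0)^{\otimes N}$ barely moves $\Psi_N$, although its norm is in general exponentially large in $N$.

**Proposition 3.3.** *There is $\varepsilon_0>0$ such that, if $\kappa\ge0$ and $\varepsilon:=\|b_0\|+\kappa\le\varepsilon_0$, then*
$$
\big\|e^{\kappa\mathcal N}g(0)^{\otimes N}\Psi_N-\Psi_N\big\|\le C\varepsilon\qquad\text{for all }N\ge2 .
$$

*Proof.* Set $\kappa_t=\kappa e^{\sigma t}$ and $G(t)=e^{\kappa_tQ}g(t)$. Since $Q$ commutes with $k$,
$$
B_G:=(\dot G+[k,G])G^{-1}=\sigma\kappa_tQ+e^{\kappa_tQ}Be^{-\kappa_tQ}.
$$
By (2.4) and Lemma 2.3, $\|G^{\pm1}-1\|+\|B_G\|\le C\varepsilon e^{\sigma t}$. Hence the two-body operator
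$$
Y(t):=B_G^{(2)}+X-X^G
$$
has norm at most $C\varepsilon e^{\sigma t}$. It can also be written as
$$
Y(t)=\sigma\kappa_tQ^{(2)}+X+\big(B^{(2)}-X^g\big)^{e^{\kappa_tQ}} .
$$
Each of the three summands is centered. For the last one, this follows from Lemma 2.3, since conjugation by $(e^{\kappa_tQ})^{\otimes2}$ preserves the form (1.8).

Let $\Psi(t)=G(t)^{\otimes N}\Psi_N$. For $t<0$, $G(t)$ preserves $D(k)$ and has a bounded commutator with $k$. So $\Psi(t)$ belongs to $D(L)=\mathfrak h_N\cap\bigcap_jD(k_j)$, and it is $C^1$ in $t$. Since $L\Psi_N=0$, we have $L\Psi(t)=[L,G^{\otimes N}]\Psi_N$. By (3.1),
$$
\dot\Psi+L\Psi=\mathcal K(t)\Psi,\qquad\mathcal K(t)=[Y(t)]_N-\tfrac\theta N[W-W^G]_N .
$$
The second term of $\mathcal K(t)$ has norm at most $C\varepsilon e^{\sigma t}$. Writing $\|\psi\|_L^2=\langle\psi,(L+1)\psi\rangle$, we obtain from Lemmas 3.1 and 3.2 that
$$
|\langle\psi,\mathcal K(t)\psi'\rangle|\le C_1\varepsilon e^{\sigma t}\|\psi\|_L\|\psi'\|_L .
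$$

The difference $\Xi=\Psi-\Psi_N$ solves $\dot\Xi+L\Xi=\mathcal K(\Xi+\Psi_N)$, and $\|\Psi_N\|_L=1$. If $C_1\varepsilon_0\le1/2$, then
$$
\frac12\frac d{dt}\|\Xi\|^2+\langle\Xi,L\Xi\rangle\le C_1\varepsilon e^{\sigma t}\big(\|\Xi\|_L^2+\|\Xi\|_L\big)\le e^{\sigma t}\big(\|\Xi\|_L^2+C_1^2\varepsilon^2\big).
$$
Since $e^{\sigma t}\le1$ and $L\ge0$, this gives
$$
\frac d{dt}\|\Xi\|^2\le2e^{\sigma t}\big(\|\Xi\|^2+C_1^2\varepsilon^2\big).
$$
For each fixed $N$, $\Xi$ is continuous up to $t=0$ and tends to $0$ as $t\to-\infty$. Gronwall's lemma yields $\|\Xi(0)\|^2\le(e^{2/\sigma}-1)C_1^2\varepsilon^2$. ∎

For $b_0=0$ we recover the bound $\|e^{\varepsilon_0\mathcal N}\Psi_N\|\le C$, of the kind proved in [MP, NR]. It controls characteristic functions at all frequencies.

**Lemma 3.4.** *For every unitary $U$ on $\mathfrak h$,*
$$
|Z_N(U)|\le C\exp\big(-cN(1-|\langle\varphi,U\varphi\rangle|^2)\big).
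$$

*Proof.* Let $T=e^{-\varepsilon_0Q}$ and $\vartheta=\|QU\varphi\|^2=1-|\langle\varphi,U\varphi\rangle|^2$. Then
$$
|Z_N(U)|\le\|e^{\varepsilon_0\mathcal N}\Psi_N\|^2\,\|TUT\|^N .
$$
For a unit vector $f$,
$$
\|TUTf\|^2=1-(1-e^{-2\varepsilon_0})\big(\|Qf\|^2+\|QUTf\|^2\big).
$$
Moreover, $\|QUTf\|\ge|\langle\varphi,f\rangle|\sqrt\vartheta-\|Qf\|\ge\sqrt\vartheta-2\|Qf\|$. So $\vartheta\le5(\|Qf\|^2+\|QUTf\|^2)$, and $\|TUT\|^2\le1-c\vartheta$. ∎

## 4. Matching argument and limit theorems

The jump at time zero is now obtained by matching two solutions of (2.1).

*Proof of Theorem 1.1.*

**Step 1: factorization of $A$.** For small $b_\pm\in\mathfrak h_\perp$, let $a_\pm,\ell_\pm,\gamma_\pm,g_\pm$ be the values at $t=0$ of the objects of Section 2 with datum $b_0=b_\pm$. Let $\mathcal M=(\gamma_+^*)^{-1}A\gamma_-^{-1}$. We solve
$$
Q\mathcal M\varphi=0,\qquad Q\mathcal M^*\varphi=0 \tag{4.1}
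$$
for $(b_+,b_-)$. The left-hand sides are smooth functions of $(A,b_+,b_-)$ in the real sense, and they vanish at $(1,0,0)$. Their partial differential in $(b_+,b_-)$ at that point is
$$
(b_+,b_-)\mapsto(\Sigma b_--b_+,\ \Sigma b_+-b_-),
$$
which is invertible because $\|\Sigma\|<1$. For $\delta:=\|A-1\|$ small, the implicit function theorem gives a smooth solution $b_\pm(A)$ of (4.1), with $\|b_\pm\|\le C\delta$.

Define
$$
\zeta(A)=e^{-\overline{\ell_+}-\ell_-}\langle\gamma_+^{-1}\varphi,A\gamma_-^{-1}\varphi\rangle,\qquad\Lambda(A)=\log\zeta(A), \tag{4.2}
$$
and $R=\zeta^{-1}(g_+^*)^{-1}Ag_-^{-1}$. The function $\zeta$ is continuous. By (4.1) and (2.4),
$$
A=\zeta\,g_+^*Rg_-,\qquad R=P+QRQ,\qquad|\zeta-1|+\|R-1\|\le C_0\delta .
$$

**Step 2: estimate of $Z_N$.** Take $\kappa=C_0\delta$ and $R_\kappa=e^{-\kappa Q}Re^{-\kappa Q}=P+e^{-2\kappa}QRQ$. Then $\|R_\kappa\|\le1$ and $\|R_\kappa-1\|\le C\delta$. With $\Psi^\pm=e^{\kappa\mathcal N}g_\pm^{\otimes N}\Psi_N$, Step 1 gives the exact identity
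$$
Z_N(A)=\zeta^N\langle\Psi^+,R_\kappa^{\otimes N}\Psi^-\rangle .
$$
For small $\delta$, Proposition 3.3 gives $\|\Psi^\pm-\Psi_N\|\le C\delta$. Since $R_\kappa^{\otimes N}$ is a contraction, the last inner product differs from $\langle\Psi_N,R_\kappa^{\otimes N}\Psi_N\rangle$ by at most $C\delta$. Next,
$$
R_\kappa^{\otimes N}-1=\sum_{j=1}^NQ_j\,(R_\kappa)_1\cdots(R_\kappa)_{j-1}(R_\kappa-1)_j\,Q_j .
$$
By Lemma 3.2, the expectation of this operator in $\Psi_N$ has modulus at most $\|R_\kappa-1\|\langle\Psi_N,\mathcal N\Psi_N\rangle\le C\delta$. Altogether,
$$
Z_N(A)=\zeta(A)^N\big(1+\rho_N(A)\big),\qquad|\rho_N(A)|\le C\delta .
$$

**Step 3: conclusion.** Choose $r$ so small that the above applies, with $|\rho_N|\le1/2$ and $|\zeta-1|\le1/2$, whenever $\delta<r$. Then $Z_N\ne0$. With principal branches, $N\log\zeta+\log(1+\rho_N)$ is a continuous logarithm of the polynomial $Z_N$ that vanishes at $A=1$. It is therefore holomorphic, and (1.3) holds. Finally, $\Lambda$ is holomorphic as the uniform limit of $N^{-1}\log Z_N$. ∎

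In the rest of the section, constants may depend on $O$. By Theorem 1.1, on a disc around $0$ independent of $N$,
$$
\log\mathbb Ee^{zS_N}=N\Lambda_O(z)+\Theta_N(z),\qquad|\Theta_N(z)|\le C|z| . \tag{4.3}
$$
By Cauchy's estimates, each derivative of $\Theta_N$ is bounded on a smaller disc, uniformly in $N$.

We use Esseen's smoothing inequality [Pe, Chapter V]. If $\mathsf P$ is a probability measure on $\mathbb R$ and $\phi$ is a bounded integrable real function with integral one, then for every $T>0$,
$$
\sup_y\Big|\mathsf P((-\infty,y])-\int_{-\infty}^y\phi\Big|\le C\int_{-T}^T\frac{|\widehat{\mathsf P}(s)-\widehat\phi(s)|}{|s|}\,ds+\frac{C\|\phi\|_\infty}T . \tag{4.4}
$$
Here hats denote characteristic functions, and $C$ is an absolute constant.

*Proof of Theorem 1.2.*

**Step 1: mean and variance.** By Lemma 3.2, $\|Q_1\Psi_N\|^2\le C/N$. So $N^{-1}\langle\Psi_N,d\Gamma(B)\Psi_N\rangle\to\langle\varphi,B\varphi\rangle$ for every bounded $B$. By (4.3), it follows that $\Lambda_O'(0)=0$. Also by (4.3), $N^{-1}\operatorname{Var}S_N\to v$.

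Let $f=O\varphi\in\mathfrak h_\perp$ and $O'=i(|f\rangle\langle\varphi|-|\varphi\rangle\langle f|)$. Then $\langle\varphi,[O,O']\varphi\rangle=2i\|f\|^2$. The uncertainty inequality reads
$$
\operatorname{Var}d\Gamma(O)\,\operatorname{Var}d\Gamma(O')\ge\tfrac14\big|\langle\Psi_N,d\Gamma([O,O'])\Psi_N\rangle\big|^2 .
$$
Dividing by $N^2$ and letting $N\to\infty$, we get $v\,\Lambda_{O'}''(0)\ge\|f\|^4$. Hence $v>0$.

The function $\Lambda_O$ is real on the real axis. So $\lambda_x$ and $I$ are real analytic near $0$, with $I''(x)=1/\Lambda_O''(\lambda_x)>0$ and $0\le\lambda_x\le Cx$ for small $x\ge0$.

**Step 2: the tilted law.** Fix a small $x\ge0$ and write $\lambda=\lambda_x$ and $v_\lambda=\Lambda_O''(\lambda)\ge v/2$. Let $\mathbb P^\lambda$ have density $e^{\lambda S_N}/\mathbb Ee^{\lambda S_N}$ with respect to $\mathbb P$, and let $\mathcal T=(S_N-Nx)/\sqrt{Nv_\lambda}$. For $|s|\le c\sqrt N$, (4.3) and Taylor's formula at $\lambda$ give
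$$
\mathbb E^\lambda e^{is\mathcal T}=e^{-s^2/2+\omega(s)},\qquad|\omega(s)|\le C\frac{|s|+|s|^3}{\sqrt N}.
$$
After decreasing $c$, we also have $|\omega(s)|\le s^2/4+C$. Hence
$$
\big|\mathbb E^\lambda e^{is\mathcal T}-e^{-s^2/2}\big|\le CN^{-1/2}(|s|+|s|^3)e^{-s^2/4}.
$$
By (4.4) with $T=c\sqrt N$, the distribution function of $\mathcal T$ under $\mathbb P^\lambda$ is within $CN^{-1/2}$ of the standard Gaussian one, uniformly in $x$. The case $x=0$ is (1.5).

**Step 3: the tail.** With $y=\lambda\sqrt{Nv_\lambda}$,
$$
\mathbb P(S_N>Nx)=e^{-NI(x)+\Theta_N(\lambda)}\,\mathbb E^\lambda\big[e^{-y\mathcal T}\mathbf 1_{\mathcal T>0}\big].
$$
The function $t\mapsto e^{-yt}\mathbf 1_{t>0}$ has total variation at most $2$. By Step 2, the last expectation is $\mathsf M(y)+O(N^{-1/2})$. Since $c/(1+y)\le\mathsf M(y)\le1$, the relative error is $O((1+y)N^{-1/2})=O(x+N^{-1/2})$. Together with $|\Theta_N(\lambda)|\le Cx$, this proves (1.4).

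If $x_0$ is small and $N$ is large, the last factor in (1.4) lies in $[1/2,3/2]$. The existence and the value of (1.2) follow. ∎

*Proof of Theorem 1.3.* We may assume that $N$ is large.

**Step 1: low frequencies.** Let $\mathcal F_N(z)=e^{-vz^2/2}\,\mathbb Ee^{z\mathcal B_N}$. Since $\mathbb ES_N=\Theta_N'(0)$, (4.3) gives
$$
|\log\mathcal F_N(z)|\le C\big(|z|^3N^{-1/2}+|z|^2N^{-1}\big)\qquad\text{for }|z|\le c\sqrt N .
$$
Thus $|\mathcal F_N|\le C$ on the disc $|z|\le N^{1/6}$. Let $\mathcal P_N$ be the Taylor polynomial of $\mathcal F_N$ at $0$ of degree $3p+2$. By Cauchy's estimates its coefficients are bounded, and
$$
|\mathcal F_N(z)-\mathcal P_N(z)|\le C|z|^{3p+3}N^{-(p+1)/2}\qquad\text{for }|z|\le\tfrac12N^{1/6}.
$$
By the generating function of the Hermite polynomials, $\phi=\mathfrak q_{N,p}\mathfrak n_v$ has $\widehat\phi(s)=e^{-vs^2/2}\mathcal P_N(is)$. In particular $\phi$ has integral one and is bounded uniformly in $N$. Since $\mathbb Ee^{is\mathcal B_N}=e^{-vs^2/2}\mathcal F_N(is)$, the range $|s|\le\frac12N^{1/6}$ contributes $O(N^{-(p+1)/2})$ to the integral in (4.4).

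**Step 2: high frequencies.** The function $t\mapsto\langle\varphi,e^{itO}\varphi\rangle$ is the characteristic function of a compactly supported law with positive variance. By Cramér's condition this law is not supported on a lattice, and
$$
1-|\langle\varphi,e^{itO}\varphi\rangle|^2\ge c\min(t^2,1)\qquad\text{for all }t\in\mathbb R .
$$
Lemma 3.4 with $U=e^{isO/\sqrt N}$ gives $|\mathbb Ee^{is\mathcal B_N}|\le Ce^{-c\min(s^2,N)}$. So for $|s|\ge\frac12N^{1/6}$, both characteristic functions are $O(e^{-cN^{1/3}})$. Taking $T=N^{(p+1)/2}$ in (4.4) proves (1.6).

**Step 3: the polynomials of [BP].** In their setting, $h=-\Delta+V$ on $\mathbb R^d$ with $V\ge0$ locally bounded and confining, $w$ is even and of positive type, and $N'=N-1$. Theorem 1 of [BP] provides $v'>0$ and polynomials $\mathfrak p_j$ of degree at most $3j$, with $\mathfrak p_0=1$, such that for every Schwartz function $\chi$,
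$$
\mathbb E\chi(\mathcal B_N)=\sum_{j\le p}N^{-j/2}\int\chi\,\mathfrak p_j\,\mathfrak n_{v'}+O(N^{-(p+1)/2}).
$$
For bounded $w$, (H) holds by Example 1.5, and (1.5) forces $v'=v$.

Integrating by parts in (1.6), we get the same expansion with $\mathfrak q_{N,p}$ in place of $\sum_{j\le p}N^{-j/2}\mathfrak p_j$. The difference of these two polynomials has degree at most $3p+2$. Its integrals against $y^je^{-y^2}\mathfrak n_v(y)$, for $0\le j\le3p+2$, are therefore $O(N^{-(p+1)/2})$. These linear forms separate polynomials of that degree, so the coefficients of the difference are $O(N^{-(p+1)/2})$ as well. ∎

## 5. Appendix

We prove Lemma 3.2 by localizing to finitely many modes, in the spirit of [LNR]. We use the quantitative de Finetti theorem [CKMR]: if $\dim\mathfrak k=D$, $n\ge2$, and $\psi\in\otimes_s^n\mathfrak k$ is a unit vector, then the two-particle density matrix of $\psi$ is within $CD/n$, in trace norm, of a mixture of the projections onto $u^{\otimes2}$, $\|u\|=1$. Here $C$ is universal. Consequently, for a self-adjoint two-body operator $Y$ on $\mathfrak k\otimes\mathfrak k$,
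$$
\langle u^{\otimes2},Yu^{\otimes2}\rangle\ge0\ \text{ for all }u\in\mathfrak k\quad\Longrightarrow\quad[Y]_n\ge-CD\|Y\| . \tag{5.1}
$$

*Proof of Lemma 3.2.* The trial state $\varphi^{\otimes N}$ gives $E_N\le Ne+C$. By (3.1) and $\mathcal N\le d\Gamma(k)$, it suffices to show that
$$
d\Gamma(k)+[X]_N\ge\tfrac\eta2\,d\Gamma(k)-C . \tag{5.2}
$$

**Step 1: removing the high modes.** Let $J=\mathbf 1_{[0,M]}(k)$. This projection has finite rank and $J\ge P$. The operator $X_J=J^{\otimes2}XJ^{\otimes2}$ is centered, and we decompose $X-X_J$ as in (1.8).

For the first block, we use
$$
X-X_J=(1-J^{\otimes2})X+J^{\otimes2}X(1-J^{\otimes2}),\qquad1-J^{\otimes2}\le k^{(2)}/M,\qquad1-\Pi_0\le k^{(2)} .
$$
Its contribution to $\langle\psi,[X-X_J]_N\psi\rangle$ has modulus at most
$$
N\|X\|\,\|(1-J^{\otimes2})_{12}\psi\|\,\|(1-\Pi_0)_{12}\psi\|\le2\|X\|M^{-1/2}\langle\psi,d\Gamma(k)\psi\rangle .
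$$
Each of the other two blocks is centered and has norm $\|(1-J^{\otimes2})X\varphi^{\otimes2}\|$, which tends to $0$ as $M\to\infty$. By Lemma 3.1, we can therefore fix $M$, independently of $N$, so that
$$
[X-X_J]_N\ge-\tfrac\eta2\big(d\Gamma(k)+1\big).
$$
Since $k\ge kJ$, (5.2) will follow once we bound $(1-\eta)d\Gamma(kJ)+[X_J]_N$ from below by a constant.

**Step 2: the low modes.** This operator preserves each summand of
$$
\mathfrak h_N\simeq\bigoplus_{n=0}^N\big(\otimes_s^nJ\mathfrak h\big)\otimes\big(\otimes_s^{N-n}(1-J)\mathfrak h\big),
$$
and it acts only on the first factor. For $n\le1$ it is nonnegative. For $n\ge2$ it equals $[Y_\nu]_n$, where
$$
Y_\nu=(1-\eta)(kJ)^{(2)}+\nu X_J,\qquad\nu=\frac{n-1}{N-1}\in[0,1].
$$
For a unit vector $u\in J\mathfrak h$, (1.9) and Lemma 1.4(b) give
$$
\tfrac12\langle u^{\otimes2},Y_\nu u^{\otimes2}\rangle=\nu\big(\mathcal E(u)-e-\eta\langle u,ku\rangle\big)+(1-\nu)(1-\eta)\langle u,ku\rangle\ge0 .
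$$
Since $\|Y_\nu\|\le2M+\|X\|$, (5.1) gives a lower bound independent of $n$ and $N$. ∎
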